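# Personalised Decision-Making from Unrepresentative Studies: All Counterfactuals or None

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much counterfactual information is needed by a decision-maker who cares only about actual outcomes, and whose model contains no potential responses. For a continuous, cautious criterion that treats patients symmetrically there are just two possibilities. Either the criterion depends only on mean utility, and no such information is needed; or its decisions determine the sharp bounds on every counterfactual probability, for any finite set of treatments and any causal diagram. Guarding against even slight unrepresentativeness of a study leads to the second case. When selection probabilities have a bounded ratio, counterfactual and ordinary decision problems can be translated exactly into one another.

**Keywords:** counterfactual, decision theory, external validity, probability of harm, sharp bounds

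## 1. Introduction

Li and Pearl (2019) and Mueller and Pearl (2023) have proposed that treatment decisions be guided by bounds on counterfactual probabilities, such as the probability that a patient would recover only if left untreated. Related proposals appear in Richens et al. (2022) and Ben-Michael et al. (2024). Dawid and Senn (2023) (henceforth DS), continuing the argument of Dawid (2000), reply that these quantities add nothing to statistical decision theory, and that acting on them costs recoveries. See also Sarvet and Stensrud (2025) and Gelman and Mikhaeil (2025).

Koch et al. (2026) have since shown that preferences over potential responses can be coherent. That defence starts from a decision-maker who has such preferences. It leaves open whether counterfactual information is of any use to someone who cares only about what happens.

We answer this question. We accept from DS both that only actual outcomes matter, and that the participants in a trial need not be representative of the patients to be treated. Our main result, Theorem 5, is a dichotomy:

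> A cautious decision criterion either depends only on mean utility, and needs no counterfactual information, or it needs all of it. In the second case, whenever two bodies of evidence give different sharp bounds on any counterfactual expectation, they rank some pair of ordinary treatment policies in opposite orders.

Every symmetric worst-case allowance for unrepresentativeness, however small, falls under the second case. The dichotomy rests on a classification of all continuous symmetric criteria by the counterfactual information they use (Theorem 4).

### 1.1 Basic set-up

Our ingredients are these.

**Treatment regime.** An element $x$ of a finite set $\mathcal X$. It may be a single treatment, a sequence of treatments, or a rule for choosing treatments from measured covariates.

**Response.** A stochastic variable $Y$, with values in a finite set $\mathcal Y_x$ under regime $x$.

**Unmeasured characteristics.** A variable $U$, determined before treatment.

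A patient's *profile* is the array $\theta$ with entries
$$\theta_x(y):=\Pr(Y=y\mid U,\ X\leftarrow x).$$
It lies in $\Theta$, the product of the probability simplices on the sets $\mathcal Y_x$. We do not suppose that $U$ determines the response, and we assign no joint distribution to responses under different regimes.

A *population* is a distribution $M$ for $\theta$. A large trial of the regimes reveals $\mathrm E_M(\theta)$. The whole analysis may be read as conditional on measured covariates.

### 1.2 Outline

Section 2 formulates the decision problem, and §3 connects it with counterfactual bounds. Section 4 contains the results, beginning with the simplest case. In §5 we revisit the examples discussed by DS. Section 6 relates our results to earlier work, §7 examines the assumptions, and §8 concludes.

## 2. Decision-theoretic approach

### 2.1 Policies

Treatment is to be delivered at finitely many centres $c$, having nominal shares $a_c$ of the patients. Centre $c$ assigns regime $x$ with probability $\pi_c(x)$, and attaches utility $u_c(x,y)$ to giving $x$ and seeing $y$. A patient there has expected utility
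$$g_c(\theta)=\sum_{x,y}\pi_c(x)\,\theta_x(y)\,u_c(x,y).$$
This is an affine function on $\Theta$, and every affine function arises in this way.

We therefore define a *policy* $d$ to be a finite list of shares $a_c$ and affine functions $g_c$. The gain from replacing one policy by another has the same form. We write $F(M,d)$ for the distribution of $Z:=g_C(\theta)$, where $C$ has probabilities $(a_c)$ and, independently, $\theta\sim M$.

### 2.2 Unrepresentative studies

Let $M$ describe the study population. The target patients are obtained by reweighting the nominal distribution of $(C,U)$ by a factor $w\ge0$ with mean 1. The profile given $U$ is unchanged. Mean utility in the target is then $\mathrm E(wZ)$.

A *selection model* is a non-empty, uniformly integrable family $\mathcal W$ of distributions for $w$. It limits how unequal the weights can be, but says nothing about which patients receive which weights. We take $U$ rich enough to allow every joint distribution of $(w,Z)$ with the given margins. The mean utility that can be guaranteed when $Z\sim F$ is
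$$\rho(F)=\inf \mathrm E(wZ)=\inf_{\mathcal W}\int_0^1 q_w(1-s)\,q_F(s)\,ds, \tag{1}$$
by the rearrangement inequality, where $q$ denotes a quantile function.

The leading example is *bounded selection* (Aronow and Lee, 2013), in which no patient is more than $\Gamma$ times as likely as another to enter the study. Throughout, $\Gamma>1$. Here (1) becomes
$$\rho_\Gamma(F)=\inf_{1\le v\le\Gamma}\frac{\mathrm E(vZ)}{\mathrm E(v)}. \tag{2}$$
Put $\phi(z):=\min\{z,\Gamma z\}$. The least value of $\mathrm E\{v(Z-t)\}$ is $\mathrm E\,\phi(Z-t)$, so
$$\rho_\Gamma(F)\ge t\iff \mathrm E\,\phi(Z-t)\ge0. \tag{3}$$

### 2.3 General criteria

All distributions for $Z$ will have compact support. A *criterion* is a real function $\rho$ of such distributions that is weakly continuous on those supported in any fixed compact interval. Since it sees only the distribution of $Z$, it treats patients symmetrically.

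The *order* of $\rho$ is the least $n\ge0$ such that $\rho(F)$ is a function of the first $n$ moments of $F$. If there is no such $n$, the order is $\infty$.

Write $F\preceq G$ if $\int\psi\,dF\le\int\psi\,dG$ for all non-decreasing concave $\psi$. We call $\rho$ *cautious* if $F\preceq G$ implies $\rho(F)\le\rho(G)$. That is, lowering patients' prospects, or making them more unequal, is never an improvement.

**Lemma 1.** *For every selection model, (1) is a cautious criterion. It is a function of the mean only if $\mathcal W$ permits nothing but $w\equiv1$.*

**Proof.** For $F,G$ on $[-B,B]$ and any $R>0$,
$$|\rho(F)-\rho(G)|\le R\int_0^1|q_F-q_G|+2B\sup_{\mathcal W}\mathrm E(w;\,w>R).$$
This gives continuity.

Next, $\int_0^s q_F=\sup_t\{st-\int(t-z)_+\,dF(z)\}$ is monotone with respect to $\preceq$. The non-negative, non-increasing function $q_w(1-\cdot)$ is a positive mixture of indicators of initial intervals, so $\rho$ is cautious.

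Finally, suppose some permitted $w$ is not constant, and let $F$ be uniform on $[-1,1]$. Then $\rho(F)\le\int_0^1 q_w(1-s)(2s-1)\,ds<0=\rho(\delta_0)$, although the two means agree. ∎

### 2.4 Evidence

A *body of evidence* is a non-empty set $\mathcal M$ of populations: those compatible with our data and assumptions. The *value* of a policy is
$$V(d):=\inf_{M\in\mathcal M}\rho\{F(M,d)\}.$$
We call $d$ *safe* if $V(d)\ge0$. Under a selection model, a change of practice is safe just when it cannot lower mean utility in the target.

Two bodies of evidence are *equivalent*, for a given criterion, if they rank all policies in the same way. This holds just when their value functions agree. For suppose $V(d)<V'(d)$. By continuity and mixing, there is a finitely supported $F$ with $V(d)<\rho(F)<V'(d)$. A policy whose $g_c$ are constants, distributed as $F$, has value $\rho(F)$ under any evidence. The two bodies of evidence rank it on opposite sides of $d$.

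## 3. The counterfactual approach

The vertices of $\Theta$ are the profiles that make every response certain. We identify them with the points of $\Omega:=\prod_x\mathcal Y_x$, that is, with vectors of potential responses. A *counterfactual law* is a distribution $P$ on $\Omega$.

Let $\mathcal M^\circ$ consist of those members of $\mathcal M$ that are counterfactual laws. The *sharp bounds* for a function $f$ on $\Omega$ are the infimum and supremum of $\mathrm E_P(f)$ over $\mathcal M^\circ$.

We call $\mathcal M$ *refinable* if, for each $M\in\mathcal M$, there are $P\in\mathcal M^\circ$ and jointly distributed $\theta\sim M$, $\omega\sim P$ with $\mathrm E(\omega\mid\theta)=\theta$. This does not assert that responses are predetermined. It says that the evidence has not excluded it.

The usual kind of evidence is refinable. Consider a directed acyclic graph with finite-valued observed variables. Its hidden variables, which together form $U$, are independent root nodes with unrestricted ranges, and include a private parent for each observed variable. Each observed variable has an arbitrary conditional distribution given its parents. A regime sets some observed variables to specified functions of earlier observed variables, and the response is a function of the observed variables. The data may impose any restrictions on observational and interventional distributions, including those for interventions not now on offer. Let $\mathcal M$ contain all the resulting distributions of $\theta$.

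**Lemma 2.**

(a) *This $\mathcal M$ is refinable. Moreover $\mathcal M^\circ$ is exactly the set of laws of the potential responses in structural causal models that have the given graph and fit the data.*

(b) *For a cautious criterion, any refinable $\mathcal M$ is equivalent to $\mathcal M^\circ$.*

**Proof.** (a) Generate each observed variable as a function of its parents and a new independent uniform variable, and absorb the latter into its private hidden parent. This gives a structural model with the same graph and the same observational and interventional distributions. Its profile is its vector $\omega$ of potential responses, and $\mathrm E(\omega\mid U)=\theta$ for the original $U$. If $\theta$ was already a vertex, this forces $\omega=\theta$. Conversely, every structural model with this graph is among the models considered.

(b) By Jensen's inequality, $F(P,d)\preceq F(M,d)$ when $P$ refines $M$. So the infimum defining $V$ may be restricted to $\mathcal M^\circ$. ∎

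Our sharp bounds are thus the ones computed by Tian and Pearl (2000) and their successors.

We write $\mathcal H_n$ for the linear span of the functions on $\Omega$ that depend on at most $n$ coordinates, with $\mathcal H_\infty$ containing all functions. Expectations of functions in $\mathcal H_1$ are identified by trials. The probabilities of benefit and harm are expectations of functions in $\mathcal H_2$.

## 4. Analysis

We proceed in stages. Sections 4.1–4.3 concern bounded selection, where everything is explicit. Sections 4.4–4.6 treat general criteria and prove the dichotomy. Section 4.7 measures the cost of ignoring counterfactual information.

### 4.1 Simplest case

Let $x$ and $Y$ be binary, with $Y=1$ denoting recovery. Suppose the evidence is refinable and fixes the study's recovery rates, $p$ under treatment and $q$ without it. Put $\tau=p-q$.

The probabilities of benefit and harm are $\mathrm{PB}=P(\omega_1=1,\omega_0=0)$ and $\mathrm{PH}=P(\omega_1=0,\omega_0=1)$. Their sharp upper bounds satisfy $\mathrm{PB}_+=\mathrm{PH}_++\tau$. A single centre is considering introducing the treatment, and counts only recoveries, so that $g(\theta)=\theta_1(1)-\theta_0(1)$.

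**Theorem 1.** *For any cautious criterion, the value of introducing treatment is $\rho(F_+)$, where $F_+$ has mass $\mathrm{PH}_+$ at $-1$, mass $\mathrm{PB}_+$ at $1$, and the rest at $0$. Under bounded selection, introducing treatment is safe if and only if*
$$\mathrm{PB}_+\ge\Gamma\,\mathrm{PH}_+. \tag{4}$$

**Proof.** By Lemma 2(b) we need consider only counterfactual laws. Under these, $g$ has mass $\mathrm{PH}$ at $-1$ and $\mathrm{PH}+\tau$ at $1$. Increasing $\mathrm{PH}$ is a mean-preserving spread, so caution and continuity give the first claim. The second follows from (3). ∎

Condition (4) says that $\mathrm{PB}\ge\Gamma\,\mathrm{PH}$ for every compatible counterfactual law. Apart from ties, this is the harm-weighted rule criticised by DS. Here it has been obtained by counting recoveries. Solving (3) gives the guaranteed change in the recovery rate:
$$V=\begin{cases}\dfrac{\mathrm{PB}_+-\Gamma\,\mathrm{PH}_+}{\Gamma-(\Gamma-1)\mathrm{PB}_+}&\text{if (4) holds},\\[2ex]\dfrac{\mathrm{PB}_+-\Gamma\,\mathrm{PH}_+}{1+(\Gamma-1)\mathrm{PH}_+}&\text{otherwise.}\end{cases} \tag{5}$$

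### 4.2 Arbitrary counterfactual utilities

We return to general regimes and responses. A counterfactual analyst specifies a gain $f(\omega)$, and can certify a proposal when the sharp lower bound for $f$ is non-negative. To each ordinary policy we associate the function
$$f_d(\omega):=\sum_c a_c\,\phi\{g_c(\omega)\}.$$

**Theorem 2.** *Assume bounded selection, with any fixed $\Gamma>1$.*

(a) *For refinable evidence, $d$ is safe if and only if the sharp lower bound for $f_d$ is non-negative.*

(b) *Every real function on $\Omega$ equals $f_d$ for some policy $d$.*

(c) *Two refinable bodies of evidence are equivalent if and only if they give the same sharp bounds for every function on $\Omega$.*

**Proof.** Part (a) follows from Lemma 2(b) and (3).

For (b), note that the functions $f_d$ form a convex cone, since policies can be mixed and utilities rescaled. This cone contains all constants. Let $B$ be an event specifying $k$ coordinates of $\omega$, and let $D(\omega)$ count how many of these specifications fail. Then $D$ is the restriction of an affine function on $\Theta$, and
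$$\phi(D-1)+\phi(k-D)=k-1-(\Gamma-1)\mathbf 1_B. \tag{6}$$
So the cone contains $-\mathbf 1_B$, in particular for every singleton $B$. Every function on $\Omega$ is a constant plus a non-negative combination of these.

For (c), subtracting $t$ from all utilities subtracts $t$ from $V$, so the safe policies determine $V$. By (a), the sharp bounds determine the safe policies. By (a) and (b), applied to $f-t$ for all $t$, the safe policies determine the sharp lower bound for $f$. Upper bounds follow on using $-f$. ∎

**Remark 1.** The recovery of bounds from decisions is stable. Take three equal centres, with utilities $D-1$, $k-D$ and the constant $\phi^{-1}\{(\Gamma-1)t-k+1\}$. By (6), $f_d=(\Gamma-1)(t-\mathbf 1_B)/3$. Let $P_+(B)$ be the sharp upper bound on the probability of $B$. By (2), $V(d)$ has the sign of $t-P_+(B)$, and
$$|V(d)|\ge\frac{\Gamma-1}{3\Gamma}\,|t-P_+(B)|.$$
An adviser who judges safety correctly whenever $|V(d)|>\delta$ therefore reveals $P_+(B)$ to within $3\Gamma\delta/(\Gamma-1)$.

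### 4.3 A single centre

Theorem 2 uses several centres. To distinguish two counterfactual laws, one is enough. Define
$$T(P):=\left\{\frac{\sum_\omega v(\omega)P(\omega)\,\omega}{\sum_\omega v(\omega)P(\omega)}\ :\ 1\le v\le\Gamma\right\}\subseteq\Theta. \tag{7}$$
This is the set of results that a large trial could produce in the target population. The value of a single-centre policy $g$ is its minimum over $T(P)$.

**Theorem 3.** *For any one $\Gamma>1$, the set $T(P)$ determines $P$.*

**Proof.** The set $T(P)$ is a polytope, being a linear-fractional image of a box. By (3), the minimum of an affine $g$ over it is the unique $t$ with $\sum_\omega P(\omega)\phi\{g(\omega)-t\}=0$. This equation is linear in $P$. So if $P\ne P'$ give the same set $T$, then every distribution on the line through them also gives $T$.

Let $Q=(P+P')/2$, with support $\Lambda$. Let $Q'$ be an endpoint of the segment of distributions on that line. The support of $Q'$ is a proper subset of $\Lambda$; fix $\omega\in\Lambda$ outside it. We use two consequences of (7).

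1. Every $\mu\in T$ is a convex combination of all the points of $\Lambda$, with positive coefficients. In particular $\mu$ is not a vertex of $\Theta$.
2. For either $Q$ or $Q'$, altering $v$ at one support point moves $\mu$, non-trivially, along the line joining it to that point.

Work in the affine hull of $\Lambda$, of dimension $m$. By fact 2, $T$ also has dimension $m$. If $m=1$, then $\Lambda$ has just two points, so $Q'$ is a point mass and $T$ is a vertex, contrary to fact 1. Thus $m\ge2$. The cone with apex $\omega$ generated by $T$ is then pointed and polyhedral, and has at least two extreme rays.

Take any extreme ray, and an affine $g$ that vanishes on it and is positive on the rest of the cone. The face $T_0=T\cap\{g=0\}$ is non-empty and lies on the ray. Since $g(\omega)=0$, fact 2 applied to $Q$ shows that $T_0$ has more than one point.

Now represent $T$ using $Q'$. A weight function gives a point of $T_0$ only if, on the support of $Q'$, it equals 1 where $g>0$ and $\Gamma$ where $g<0$. As $T_0$ is not a single point, $g$ must vanish at some $\omega'$ in that support. By fact 2, $\omega'$ lies on the line containing the ray. Also $\omega'\ne\omega$.

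The line through $\omega$ and $\omega'$ thus contains some $\mu\in T$. For each $x$, the distribution $\mu_x$ is concentrated on $\{\omega_x,\omega'_x\}$. By fact 1, this must be the set of all values taken by coordinate $x$ on $\Lambda$. That determines $\omega'$ from $\omega$ and $\Lambda$, whichever ray we chose. So all the extreme rays lie on one line, which is impossible for two distinct rays of a pointed cone. ∎

### 4.4 Two lemmas

For a general criterion we have no formula such as (3), and we assume no differentiability. The first lemma shows that persistent indifference between just one pair of distributions forces finite order. Write $A_{t,h}$ for the distribution of $t+hZ$ when $Z\sim A$.

**Lemma 3.** *Suppose the moments of $A$ and $A'$ first differ at order $k\ge1$, and that*
$$\rho\{(1-\epsilon)F+\epsilon A_{t,h}\}=\rho\{(1-\epsilon)F+\epsilon A'_{t,h}\} \tag{8}$$
*for all finitely supported $F$, all $\epsilon\in[0,1]$, all real $t$ and all $h>0$. Then $\rho$ has order less than $k$.*

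**Proof.** By continuity, (8) holds for all $F$. Changing one component at a time, we may replace $A_{t,h}$ and $A'_{t,h}$ by corresponding finite mixtures over $t$. By continuity again, we may mix over $t$ with any smooth, compactly supported density $\eta$. So (8) holds for the densities
$$\alpha_h(z)=\int\eta(z-hu)\,dA(u),\qquad \beta_h(z)=\int\eta(z-hu)\,dA'(u).$$

Fix a bounded open interval $J$. Let $\mathcal D$ be the set of probability densities on $J$ that are bounded away from zero. Call a bounded function $s$ on $J$, with integral zero, *neutral* if $\rho(r+\lambda s)=\rho(r)$ whenever $\lambda$ is real and both $r$ and $r+\lambda s$ lie in $\mathcal D$.

Any segment in $\mathcal D$ is uniformly bounded away from zero. A segment in direction $s+s'$ can therefore be traversed, within $\mathcal D$, by small alternate steps in directions $s$ and $s'$. Hence the neutral functions form a linear space. By continuity of $\rho$, this space is closed under uniform limits.

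Let $\eta$ have its support in $J$, and let $h$ be small enough that $\alpha_h,\beta_h$ do too. Suppose $r\in\mathcal D$, $r\ge\kappa>0$, and $0<\epsilon<\min\{1,\kappa/\sup\eta\}$. Then $r=(1-\epsilon)F+\epsilon\beta_h$ for some density $F$, and so
$$\rho\{r+\epsilon(\alpha_h-\beta_h)\}=\rho(r).$$
Repeating this step along a segment shows that $\alpha_h-\beta_h$ is neutral. By Taylor's theorem, as $h\to0$,
$$h^{-k}(\alpha_h-\beta_h)\longrightarrow\frac{(-1)^k}{k!}\left\{\int u^k\,d(A-A')\right\}\eta^{(k)}$$
uniformly. The coefficient is not zero, so $\eta^{(k)}$ is neutral.

Every smooth function with compact support in $J$ is a linear combination of two such densities $\eta$, so its $k$th derivative is neutral. On integrating $k$ times, we see that these derivatives include every smooth function, compactly supported in $J$, whose moments of orders $0,\dots,k-1$ vanish.

Now let $F$ and $G$ share their first $k-1$ moments, and choose $J$ to contain their supports. Convolve each with the same narrow smooth density, and mix each with the same small proportion of the uniform distribution on $J$. The results lie in $\mathcal D$ and differ by a neutral function, so $\rho$ agrees on them. In the limit, $\rho(F)=\rho(G)$. ∎

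The second lemma constructs a policy whose entire distribution of utility depends on just one chosen counterfactual expectation.

Fix $k\ge1$. Let $A^0$ and $A^1$ be the distributions of the number of ones in a uniformly chosen binary string of length $k$, of even and of odd parity respectively. Put $A^r=(1-r)A^0+rA^1$. Since
$$\int\psi\,d(A^0-A^1)=2^{1-k}\sum_j(-1)^j\binom kj\psi(j),$$
the moments of $A^0$ and $A^1$ first differ at order $k$.

**Lemma 4.** *There is a convex set $\mathcal E$ of functions from $\Omega$ to $[0,1]$, containing $0$ and $1$ and closed under $e\mapsto1-e$, with the following properties.*

(a) *For each $e\in\mathcal E$, some policy $d$ satisfies $F(P,d)=A^{\mathrm E_P(e)}$ for every counterfactual law $P$.*

(b) *For each $f\in\mathcal H_k$, we have $\frac12+\lambda f\in\mathcal E$ for some $\lambda>0$.*

**Proof.** Let each of $b_1,\dots,b_k$ be a binary function of a single coordinate of $\omega$, constants being allowed. Call $e=b_1+\dots+b_k\pmod 2$ a parity function. Let $\mathcal E$ be the convex hull of all parity functions. These include $0$, and replacing $b_1$ by $1-b_1$ turns $e$ into $1-e$.

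Given a parity function, take one centre for each binary string $c$ of length $k$ and even parity, all with equal shares. Set
$$g_c(\omega)=\#\{i:b_i(\omega)\ne c_i\}.$$
This is a sum of functions of single coordinates, so it extends to an affine function on $\Theta$. For fixed $\omega$, the string of disagreements is uniform among strings of parity $e(\omega)$. Hence $g_C(\omega)\sim A^{e(\omega)}$. Averaging over $P$, and then mixing policies, proves (a).

The space $\mathcal H_k$ is spanned by the products
$$b_1\cdots b_k=2^{-k}\prod_i\{1-(-1)^{b_i}\}.$$
On expansion, each is a linear combination of functions $(-1)^e=1-2e$, with $e$ a parity function. So the convex set $\mathcal E-\frac12$, which is symmetric about zero, spans $\mathcal H_k$. This gives (b). ∎

### 4.5 Classification of criteria

**Theorem 4.** *Let $\rho$ be any criterion, of order $n$ with $1\le n\le\infty$.*

(a) *Two single populations are equivalent if and only if they give $\theta$ the same mixed moments of every degree up to $n$. For $n=\infty$, this means that they are equal.*

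(b) *If two non-empty sets of counterfactual laws are equivalent, then they give the same sharp bounds for every $f\in\mathcal H_n$. For convex sets the converse also holds.*

**Proof.** (a) The $j$th moment of $F(M,d)$ is the expectation of a polynomial in $\theta$ of degree at most $j$. This proves sufficiency.

For necessity, suppose two equivalent populations differ in a moment of degree at most $n$. Polynomials of degree at most $j$ are spanned by the $j$th powers of affine functions. So some affine $g$ has distributions $A,A'$, under the two populations, whose moments first differ at a finite order $k\le n$. Consider the policy that gives share $\epsilon$ to $t+hg$, and the remainder to constants distributed as $F$. Its two values are the two sides of (8). Lemma 3 then gives order less than $k$, a contradiction. The last assertion holds because moments determine a distribution on the compact set $\Theta$.

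(b) Suppose two equivalent sets give different lower bounds for some $f\in\mathcal H_k$, where $k\le n$ is finite. (For upper bounds, use $-f$.) Take $e=\frac12+\lambda f\in\mathcal E$ from Lemma 4. Let $S,S'\subseteq[0,1]$ be the closures of the two ranges of $\mathrm E_P(e)$. We may suppose that
$$s_0:=\min S<\min S'.$$

Fix $F,\epsilon,t,h$ as in Lemma 3, and define the continuous function
$$\gamma(r):=\rho\{(1-\epsilon)F+\epsilon A^r_{t,h}\}\qquad(0\le r\le1).$$
If $a\ge0$, $b>0$ and $a+b\le1$, then $a+be\in\mathcal E$. Take the corresponding policy from Lemma 4, transform its utilities by $z\mapsto t+hz$, and mix it with constants distributed as $F$. Equivalence gives
$$\min_{s\in S}\gamma(a+bs)=\min_{s\in S'}\gamma(a+bs). \tag{9}$$
Since $1-(a+be)\in\mathcal E$, the same holds with $\gamma(1-\cdot)$ in place of $\gamma$.

Suppose $\gamma$ is not constant. After reflection if necessary, there are $0<r_1<r_2<1$ with $\gamma(r_1)<\gamma(r_2)$. Let $r$ be the last point of $[r_1,r_2]$ at which $\gamma(r)\le\gamma(r_1)$. Then $r<r_2$, and $\gamma>\gamma(r)$ throughout $(r,r_2]$. Choose
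$$b=\min\{r,\ r_2-r\},\qquad a=r-bs_0,$$
which satisfy the conditions above. The left side of (9) is at most $\gamma(r)$. But $a+bS'$ is a compact subset of $(r,r_2]$, so the right side exceeds $\gamma(r)$.

Thus $\gamma$ is constant. The equality $\gamma(0)=\gamma(1)$ is (8) for the pair $A^0,A^1$. By Lemma 3, $\rho$ has order less than $k$, a contradiction.

For the converse, continuity lets us replace each set by its closure without changing $V$. Two compact convex sets with the same bounds on $\mathcal H_n$ have the same image under the linear map $P\mapsto(\mathrm E_Pf:f\in\mathcal H_n)$. For finite $n$, this map determines the first $n$ moments of $F(P,d)$. For $n=\infty$ it determines $P$. In either case the values agree. ∎

For example, a mean–variance criterion has order 2. With binary responses, it uses just the recovery rates and the pairwise probabilities of benefit and harm. It is not cautious, however, since improving the prospects of a few patients can lower its value.

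### 4.6 All or nothing

We now show that caution excludes every intermediate order.

**Theorem 5.** *For a cautious criterion, exactly one of the following holds.*

(i) *The criterion is a function of the mean. Then all values depend on the evidence only through the possible response distributions $\{\mathrm E_M(\theta):M\in\mathcal M\}$.*

(ii) *The criterion has infinite order. Then equivalent refinable bodies of evidence give the same sharp bounds for every function on $\Omega$, and the converse holds when their sets of counterfactual laws are convex. Moreover no two distinct populations are equivalent.*

*Every selection model other than exact representativeness, $w\equiv1$, falls under (ii).*

**Proof.** In view of Lemmas 1 and 2 and Theorem 4, it suffices to show that a cautious criterion depending only on the first $n$ moments, $1\le n<\infty$, is a function of the mean.

Let $m(F)\in\mathbb R^n$ list these moments, and put
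$$\mathcal C=\{\lambda\,(m(N^+)-m(N^-)):\ \lambda\ge0,\ N^-\preceq N^+\}.$$
This is a convex cone, because mixing preserves $\preceq$.

Suppose a linear form, with coefficients $c_j$, is non-negative on $\mathcal C$. Let $\psi(z)=\sum_{j=1}^nc_jz^j$. Comparing point masses shows that $\psi$ is non-decreasing. Comparing a two-point distribution with a point mass at its mean shows that $\psi$ is concave. The polynomial $\psi'$ is therefore bounded on $[0,\infty)$, and so is constant. Hence the form is a non-negative multiple of the first coordinate.

By separation, the closure of $\mathcal C$ contains every vector with non-negative first coordinate. A convex set in $\mathbb R^n$ contains the interior of its closure. So $\mathcal C$ contains every vector with positive first coordinate.

Now let $F$ have smaller mean than $G$. Suppose first that both give mass at least $\kappa>0$ to each of $0,1,\dots,n$. We can write
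$$m(G)-m(F)=\lambda\{m(N^+)-m(N^-)\},\qquad \lambda>0,\quad N^-\preceq N^+.$$
The Vandermonde matrix is invertible, so there is a signed measure $\sigma$ on $\{0,\dots,n\}$ having the same moments of orders $0,\dots,n$ as $N^-$.

Put $H_r=(1-r)F+rG$. For all sufficiently small $\delta>0$, the measure $H_r-\delta\lambda\sigma$ is non-negative for every $r\in[0,1]$. We then have, between probability distributions,
$$H_r-\delta\lambda\sigma+\delta\lambda N^-\ \preceq\ H_r-\delta\lambda\sigma+\delta\lambda N^+.$$
For $r\le1-\delta$, the left side has the same first $n$ moments as $H_r$, and the right side the same as $H_{r+\delta}$. Hence $\rho(H_r)\le\rho(H_{r+\delta})$. Taking $1/\delta$ to be an integer and iterating gives $\rho(F)\le\rho(G)$.

Finally, let $F$ and $G$ be arbitrary distributions with equal means. Shift $G$ slightly to the right, and mix both with a small proportion of the uniform distribution on $\{0,\dots,n\}$. The previous step and continuity give $\rho(F)\le\rho(G)$. By symmetry, $\rho(F)=\rho(G)$. ∎

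**Remark 2.** Selection is only one reason for caution. A planner with a perfectly representative trial might give priority to patients with poor prospects, using $\rho(F)=\int\psi\,dF$ with $\psi$ increasing, concave and not affine. This too falls under (ii).

### 4.7 How much is at stake?

Under bounded selection, suppose we are right about the joint law of every $n$ potential responses, but may be wrong about the rest. Consider counterfactual laws $P,P'$ that agree on $\mathcal H_n$, and a policy with all $|g_c|\le1$ that is safe under $P$. Let $\ell_n$ be the supremum of its possible loss, $-\rho_\Gamma\{F(P',d)\}$, over all such choices and all finite sets of regimes and responses.

Let $\varepsilon_n$ be the least uniform error in approximating $|z|$ on $[-1,1]$ by a polynomial of degree at most $n$. Then $\varepsilon_1=1/2$, $\varepsilon_2=1/8$, and $n\varepsilon_n\to0.2801\ldots$ (Bernstein, 1914; Varga and Carpenter, 1985).

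**Theorem 6.** *For every $n\ge1$,*
$$(\Gamma-1)\,\varepsilon_n/\Gamma\ \le\ \ell_n\ \le\ (\Gamma-1)\,\varepsilon_n.$$

**Proof.** We have $\phi(z)=\frac12(\Gamma+1)z-\frac12(\Gamma-1)|z|$. The first $n$ moments of $Z$ agree under $P$ and $P'$, so the two values of $\mathrm E|Z|$ differ by at most $2\varepsilon_n$. Safety under $P$ thus gives $\mathrm E_{P'}\phi(Z)\ge-(\Gamma-1)\varepsilon_n$. Since $\mathrm E(v)\ge1$ in (2), the upper bound follows.

For the lower bound, the Hahn–Banach theorem supplies a signed measure on $[-1,1]$, of total variation 1, that annihilates polynomials of degree at most $n$ and gives $|z|$ the integral $\varepsilon_n$. Double and symmetrise its negative and positive parts. This gives symmetric distributions $N,N'$ with the same first $n$ moments, and with $\int|z|\,d(N'-N)=2\varepsilon_n$.

Take $K$ treatments with binary responses. Define $P$ by drawing $\xi\sim N$, and then making the $\omega_x$ independent with success probability $(1+\xi)/2$. Define $P'$ likewise from $N'$. These laws agree on $\mathcal H_n$. Put
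$$g=K^{-1}\sum_x(2\omega_x-1),\qquad b=\mathrm E_P|g|,\qquad b'=\mathrm E_{P'}|g|.$$
By the law of large numbers, $b'-b\to2\varepsilon_n$ as $K\to\infty$.

Give share $a=\{1+\frac12(\Gamma-1)b\}^{-1}$ to $g$, and the remainder to the constant 1. Then $\mathrm E_P\phi(Z)=0$, so this policy is safe under $P$. On the other hand,
$$\mathrm E_{P'}\phi(Z)=-\tfrac12a(\Gamma-1)(b'-b).$$
In (2), take $v=\Gamma$ where $Z<0$ and $v=1$ elsewhere. Since $g$ is symmetrically distributed and $b\le1$, we have $\mathrm E_{P'}(v)\le1+\frac12a(\Gamma-1)\le a\Gamma$. For large $K$ the loss is therefore at least $(\Gamma-1)(b'-b)/(2\Gamma)$. Let $K\to\infty$. ∎

For fixed $\Gamma$, the worst loss is thus of exact order $1/n$. For $\Gamma$ near 1, correct pairwise laws remove about three quarters of the worst loss possible when only the trial results are correct.

## 5. Examples

**Example 1.** DS discuss a trial from Mueller and Pearl (2023), with $p=0.49$ and $q=0.21$, in combination with three different observational distributions. Using the sharp bounds given there, (4) and (5) yield the following.

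| Evidence | $\mathrm{PH}_+$ | $\mathrm{PB}_+$ | Largest safe $\Gamma$ | Guaranteed change in recovery rate, $\Gamma=3$ |
|---|---|---|---|---|
| Trial alone | 0.21 | 0.49 | 7/3 | −0.099 |
| With observational data for females | 0 | 0.28 | no limit | +0.115 |
| With observational data for males | 0.21 | 0.49 | 7/3 | −0.099 |
| With the third observational table | 0.12 | 0.40 | 10/3 | +0.018 |

The observational data change what can be guaranteed, even though no target patient is asked which treatment they prefer.

**Example 2.** The danger for males can be described without potential responses. DS find that the 70% who want treatment recover with probability 0.7 if treated, and never otherwise. The remaining 30% recover with probability 0.7 if untreated, and never otherwise.

Suppose that men who do not want treatment were one third as likely to be studied. They then form $9/16$ of the target population. Treating everyone gives a recovery rate of 30.6%, while treating no one gives 39.4%. Following the sign of the trial's average effect loses recoveries.

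**Example 3.** The two studies need not sample exactly the same population. Suppose that the females in the trial are a mixture: a fraction $1-\delta$ from the population of the observational study, and a fraction $\delta$ about whom nothing is assumed.

In the observational data, $\Pr(X=Y)=0.28$. Every patient who benefits has $X=Y$, whichever treatment she chooses. So in the trial population $\mathrm{PB}\le0.28(1-\delta)+\delta$, and hence $\mathrm{PH}_+\le0.72\,\delta$. By (4), treatment remains safe at $\Gamma=3$ whenever $\delta\le7/36$, or about 19%.

## 6. Relation with other work

**Robust treatment choice.** Bounded selection has been applied to policy learning by Lei et al. (2023). That particular worst-case treatment effects involve the coupling of potential responses is known: see Adjaho and Christensen (2022) and Kallus (2023). Relation (3) is the duality behind the gain–loss ratio of Bernardo and Ledoit (2000), and Theorem 1 is a short application of it. To our knowledge the converse results, that ordinary decisions determine all counterfactual bounds and do so for every cautious criterion not based on the mean, are new.

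**Counterfactual utilities.** Koch and Imai (2025) show that identifiable comparisons of counterfactual risk correspond to additive losses. Koch et al. (2026) axiomatise general counterfactual utilities. Theorem 2 obtains every counterfactual gain function from utilities for actual outcomes. Scauda et al. (2026), for binary outcomes with unrestricted coupling, prioritise groups by $\tau/\mathrm{PH}_+$ on ethical grounds. By (4), this also ranks groups by how much unrepresentativeness their benefit can withstand.

**Robust agents.** Richens and Everitt (2024) show that an agent that adapts well to a rich class of interventions must have learned a causal model. Theorems 2 and 3, with Remark 1, give a counterpart for selection and counterfactuals.

**Mathematical antecedents.** Wang and Wu (2020) show that indifference to all dependence between summands amounts to risk neutrality. For related collapses to the mean, see Bellini et al. (2021) and Liebrich (2026). Theorem 5 needs only a single pair of populations that the criterion cannot distinguish.

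The set $T(P)$ is an expectile region. Whole families of zonoid or expectile regions are known to determine a distribution (Koshevoy and Mosler, 1998; Cascos and Ochoa, 2021). Theorem 3 needs only one region, because of the structure of $\Omega$.

The smoothing in Lemma 3 is adapted from Leshno et al. (1993). The even and odd strings of Lemma 4 are familiar from secret sharing (Naor and Shamir, 1995). Conflicts between moment criteria and risk aversion are discussed by Brockett and Kahane (1992). The moment matching in Theorem 6 is a standard device (Cai and Low, 2011).

## 7. Assumptions and critical comments

### 7.1 Caution and symmetry

Nothing here compels anyone to adopt case (ii). Consider a Bayesian whose utility is linear in total recoveries, and whose expected selection weight is 1 for every kind of patient. That person uses the mean, and for that person the analysis of DS stands. Theorem 5 shows that, among cautious symmetric criteria, dependence on the mean alone is the only such position.

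Our classification does not cover criteria that use specific knowledge of which unmeasured types are under-represented.

### 7.2 The range of decision problems

As in the comparison of statistical experiments, necessity is asserted over all utilities. Any one problem may need little information: Theorem 1 needs only $\tau$ and $\mathrm{PH}_+$.

We also allow several centres, whose shares as well as case mix are subject to selection. This cannot simply be dropped from Theorem 5. Take one centre, the selection model $\mathrm{var}(w)\le\kappa^2$, and a counterfactual law whose atoms all exceed $\kappa^2$. The weight $w=1-\kappa(Z-\mathrm EZ)/\mathrm{sd}(Z)$ is then non-negative. So (1) equals $\mathrm EZ-\kappa\,\mathrm{sd}(Z)$, which involves only pairwise laws.

### 7.3 Refinability

By Lemma 2, no amount of ordinary trial or observational data, analysed under a causal diagram alone, can destroy refinability. Further assumptions can. Examples are the margin condition of Watson and Beckers (2026), or stability of a patient's profile across the periods of a replicated cross-over trial.

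The deterministic bounds may then be too cautious. Even so, Theorem 4(a) shows that a criterion of infinite order is sensitive to the whole distribution of profiles, which a parallel-group trial does not generally identify.

### 7.4 Sampling error

We have treated the evidence as given. A confidence region for the observable distributions may serve as the data restriction in Lemma 2, but we have not studied statistical efficiency.

## 8. Discussion

DS hold that counterfactual bounds are irrelevant to treatment decisions, and also that trials are unrepresentative. They reconcile these views by suggesting that the sign of the average effect will often carry over to the target. Theorem 1 states when the evidence guarantees this, and the condition is a bound on the probability of harm.

The connection extends to any finite set of regimes and any causal diagram. A cautious criterion that departs from the mean depends on every sharp counterfactual bound. Under bounded selection, those bounds are exactly the information in the evidence that matters for decisions.

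None of this requires potential responses to exist. They enter as the extreme points of the set of response profiles, where a cautious analysis finds its worst cases. Nor does it supply an ethical reason to weight harm above benefit. The weight $\Gamma$ expresses how far a study may differ from its target, and that can be argued about on empirical grounds.
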